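\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\newtheorem{para}[thm]{}

\newcommand{\EMP}{\textbf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\aisle}{aisle}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Acal}{\mathcal{A}}
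\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Zcal}{\mathcal{Z}}

\title[Homotopically smashing t-structures in stable homotopy theory]{Telescope conjecture for homotopically smashing t-structures in stable homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Telescope conjecture; t-structure; smashing; ring spectrum; equivariant spectrum; cosilting object.}

\begin{document}

\begin{abstract}
We classify the homotopically smashing t-structures on spectra, on genuine $G$-spectra (tensor t-structures, $G$ finite), and on modules over any connective commutative ring spectrum with noetherian $\pi_0$, in terms of smashing subcategories and perversity functions. Such a t-structure is compactly generated if and only if its smashing subcategory is. More generally, in every compactly generated stable $\infty$-category, a homotopically smashing t-structure is compactly generated if and only if its smashing subcategory and its fibres over residue fields are. As an application, the telescope conjecture for t-structures holds for all finite quivers over all commutative noetherian rings.
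\end{abstract}

\maketitle

\section{Introduction}

A t-structure $(\Ucal,\Vcal)$ is homotopically smashing, in the sense of Saor\'in, \v{S}\v{t}ov\'i\v{c}ek and Virili \cite{SSV}, if $\Vcal$ is closed under directed homotopy colimits. The stable ones are the smashing localizations, and the telescope conjecture predicts that these are generated by compact objects. Neeman \cite{N1} proved this for the derived category of a commutative noetherian ring. Hrbek and Nakamura \cite{HN} extended his theorem to all homotopically smashing t-structures, and asked in which compactly generated homotopy theories the same holds \cite[Appendix A]{HN}.

The positive answers obtained since then are algebraic. They cover hereditary rings \cite{AH}, rings with noetherian stalks \cite{HHZ}, tensor t-structures on noetherian schemes \cite{DuS}, Dynkin quivers over noetherian rings \cite{Sa}, and finite quivers over artinian rings \cite{HS}. For the stable homotopy category, where the problem originated, the answer is negative: Burklund, Hahn, Levy and Schlank \cite{BHLS} disproved the stable conjecture. (See \cite{Li} for recent work on smashing ideals of spectra.) This leaves open what the homotopically smashing t-structures on spectra are, and which of them are compactly generated.

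We show that the stable telescope conjecture is the only obstruction. The localizing subcategory $\Loc(\Ucal)$ generated by a homotopically smashing aisle is smashing; we call it the \EMP{stable part}. The t-structure turns out to be its stable part together with one number for each prime ideal.

\begin{thm}\label{T1}
Let $R$ be a connective commutative ring spectrum with $\pi_0R$ noetherian, for example the sphere spectrum. The homotopically smashing t-structures in the category $\Der(R)$ of $R$-modules correspond bijectively to the pairs $(\Lcal,f)$, where $\Lcal$ is a smashing subcategory and $f\colon\Spec\pi_0R\to\Z\cup\{\pm\infty\}$ is a function such that
$$f(\pp)\geq f(\qq)\ \text{ for }\pp\subseteq\qq,\qquad\text{and}\qquad f(\pp)<\infty\iff\kappa(\pp)\in\Lcal.$$
The aisle corresponding to $(\Lcal,f)$ is
$$\{X\in\Lcal\mid(\pi_nX)_\pp=0\text{ whenever }n<f(\pp)\}.$$
It is compactly generated if and only if $\Lcal$ is.
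\end{thm}

In particular, every non-degenerate homotopically smashing t-structure on spectra is compactly generated, in spite of \cite{BHLS}. We do not classify the smashing subcategories themselves.

The last assertion of Theorem~\ref{T1} is a case of a criterion that applies to arbitrary linear categories. If $\Ccal$ is $R$-linear and $A$ is a connective commutative $R$-algebra, we write $\Ccal_A$ for the category of $A$-modules in $\Ccal$, and $\Ucal_A$ for the aisle of those modules whose underlying object lies in $\Ucal$.

\begin{thm}\label{T2}
Let $R$ be as in Theorem~\ref{T1}, and let $\Ccal$ be a compactly generated $R$-linear stable $\infty$-category. A homotopically smashing t-structure $(\Ucal,\Vcal)$ in $\Ccal$ is determined by $\Loc(\Ucal)$ and the fibres $\Ucal_{\kappa(\pp)}$, $\pp\in\Spec\pi_0R$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Ucal$ is compactly generated;
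\item[(ii)] $\Loc(\Ucal)$ and all the fibres $\Ucal_{\kappa(\pp)}$ are compactly generated.
\end{enumerate}
If $R$ is an ordinary ring, they are also equivalent to:
\begin{enumerate}
\item[(iii)] $\Ucal_\Lambda$ is compactly generated for each of the artinian rings $\Lambda=R_\pp/\pp^nR_\pp$.
\end{enumerate}
\end{thm}

Every compactly generated stable $\infty$-category $\Ccal$ is linear over the sphere. Thus the question of Hrbek and Nakamura has a positive answer for $\Ccal$ as soon as $\Ccal$ satisfies the stable conjecture and the answer is positive for $\Ccal_{\mathbb Q}$ and all $\Ccal_{\FF_p}$. Condition (iii) removes both the Dynkin hypothesis of \cite{Sa} and the artinian hypothesis of \cite{HS}, see Corollary~\ref{C:quiver}.

The method also works equivariantly. Let $G$ be a finite group, $\Sp_G$ the category of genuine $G$-spectra, and $\Phi^H$ the geometric fixed point functors. A t-structure in $\Sp_G$ is a \EMP{tensor} t-structure if its aisle is closed under $G/H_+\otimes-$ for all $H\leq G$.

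\begin{thm}\label{T3}
The homotopically smashing tensor t-structures in $\Sp_G$ correspond bijectively to the tuples $(\Lcal,(f_H))$, where $\Lcal$ is a smashing tensor ideal, $H$ runs over the conjugacy classes of subgroups, and each $(\Loc(\Phi^H\Lcal),f_H)$ is a pair as in Theorem~\ref{T1} for the sphere spectrum. The corresponding aisle is
$$\{X\in\Lcal\mid(\pi_n\Phi^HX)_\pp=0\text{ whenever }n<f_H(\pp)\}.$$
It is compactly generated if and only if $\Lcal$ is.
\end{thm}

Some parts of these statements have precursors. Over a noetherian ring, compactly generated t-structures were classified in \cite{AJS}. The compactly generated case of Theorem~\ref{T1} for the sphere is a stable counterpart of Bousfield's classification of nullity classes of finite suspensions by type and connectivity \cite{Bo}. For representations of a small category over a noetherian ring, the passage to fibres is due to Antieau and Stevenson \cite{AS}, and the first assertion of Theorem~\ref{T2} is then contained in \cite[Theorem A]{HS}.

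The proof in \cite{HN} cogenerates a coaisle by injective modules. This cannot work for spectra, since Eilenberg--Mac\,Lane objects do not see chromatic height. We use two other arguments. First, the Postnikov tower of the unit decomposes any object of $\Vcal$ into a part built from $\pi_0R$-modules and a remainder which depends only on the stable part (Lemma~\ref{L:post}). Second, if the stable part is compactly generated, then compact objects over a quotient of $R$ can be approximated by compact objects over $R$ within the given aisle, even if they do not lift (Lemma~\ref{L:approx}). The approximation is in the spirit of Lipman and Neeman \cite{LN}, and our extension of compact objects from the generic point (Lemma~\ref{L:glue}) adapts an idea of Thomason and Neeman \cite{TT,N2} to aisles.

Theorems~\ref{T2}, \ref{T1} and \ref{T3} are proved in Sections~\ref{S:fibres}, \ref{S:rings} and \ref{S:equiv}, respectively. The appendix collects the formal properties of t-structures that we use.

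\medskip
\noindent{\bf Convention.} We work with $\infty$-categories, and $\Hom$ is taken in the homotopy category. Subcategories are full and closed under isomorphisms. Commutative means $\mathbb E_\infty$, ordinary rings are viewed as ring spectra, tensor products are derived, and degrees are homological.

\section{Homotopically smashing t-structures and their fibres}\label{S:fibres}

We first fix the setting. A \EMP{t-structure} is a pair $(\Ucal,\Vcal)$ of subcategories, the \EMP{aisle} and the \EMP{coaisle}, such that $\Hom(\Ucal,\Vcal)=0$, $\Ucal[1]\subseteq\Ucal$, and each object $X$ lies in a triangle $\tau_{\geq0}X\to X\to\tau_{<0}X$ with outer terms in $\Ucal$ and $\Vcal$. We write $\tau_{\geq n},\tau_{<n}$ for the truncations of $(\Ucal[n],\Vcal[n])$, and $\pi_nX$ for the homotopy objects in the heart $\Ucal\cap\Vcal[1]$. Properties of a t-structure are also attributed to its aisle.

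A \EMP{base} is a compactly generated, presentably symmetric monoidal stable $\infty$-category $\Tcal$ whose compact objects are dualizable, together with a set $\Gcal$ of compact generators which contains the unit $\one$ and is closed under $\otimes$. We equip $\Tcal$ with the aisle $\Tcal_{\geq0}=\aisle(\Gcal)$ and put $\one^\heartsuit=\pi_0\one$. An object $A\in\Tcal_{\geq0}$ is \EMP{pseudo-compact} if for every $N$ it receives a map from a compact object with cone in $\Tcal_{\geq N}$. The main example is $\Tcal=\Der(R)$ with $\Gcal=\{R\}$, for a connective commutative ring spectrum $R$. There, pseudo-compact means connective and almost perfect \cite[7.2.4.11]{HA}.

Let $\Ccal$ be a compactly generated stable $\infty$-category with an action of $\Tcal$ preserving colimits in each variable. We write $\Ccal^c$ for its compact objects and $[Z,-]$ for the right adjoint of $Z\otimes-$. \emph{From now on, all t-structures in $\Ccal$ are homotopically smashing and satisfy $\Tcal_{\geq0}\otimes\Ucal\subseteq\Ucal$.} The last condition is automatic for $\Tcal=\Der(R)$. We denote by $(\Ucal^c,\Vcal^c)$ the t-structure generated by $\Ucal\cap\Ccal^c$, so that $\Ucal$ is \EMP{compactly generated} if and only if $\Ucal\subseteq\Ucal^c$.

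Any object $H$ of the heart satisfies $\Hom(\tau_{\geq1}\one\otimes H,H)=0$, and therefore
\begin{equation}\label{retract}\tag{$*$}
H\text{ is a retract of }\one^\heartsuit\otimes H.
\end{equation}

Given t-structures $(\Ucal,\Vcal)$ and $(\Ucal',\Vcal')$, we call $Z\in\Tcal_{\geq0}$ \EMP{good} for $(\Ucal,\Ucal')$ if $Z\otimes\Ucal\subseteq\Ucal'$, or equivalently $[Z,\Vcal']\subseteq\Vcal$. Good objects are closed under colimits, extensions, retracts, and tensoring with $\Tcal_{\geq0}$. By \ref{A:base}, a commutative algebra $A\in\Tcal_{\geq0}$ is good if and only if $\Ucal_A\subseteq\Ucal'_A$.

\begin{lem}\label{L:post}
Assume $\Loc(\Ucal)\subseteq\Loc(\Ucal')$, and let $Z\in\Tcal_{\geq0}$. If all $\pi_nZ$ are good for $(\Ucal,\Ucal')$, then so is $Z$. In particular, if $\one^\heartsuit$ is good, then $\Ucal\subseteq\Ucal'$.
\end{lem}
\begin{proof}
For $Y\in\Vcal'$, the Postnikov tower of $Z$ gives a triangle
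$$\colim_n\,[\tau_{<n}Z,Y]\to[Z,Y]\to\colim_n\,[\tau_{\geq n}Z,Y].$$
Each $\tau_{<n}Z$ is good, so the first term is a filtered colimit of objects of $\Vcal$ and lies in $\Vcal$. Since $[\tau_{\geq n}Z,Y]\in\Vcal'[-n]$, the last term lies in $\bigcap_n\Vcal'[-n]$. By \ref{A:stable}, this intersection is $\Loc(\Ucal')^\perp\subseteq\Loc(\Ucal)^\perp\subseteq\Vcal$. Hence $[Z,Y]\in\Vcal$. For the last claim, apply \eqref{retract} in $\Tcal$ to the objects $\pi_n\one$.
\end{proof}

The next two lemmas produce compact objects.

\begin{lem}\label{L:fg}
Let $E\in\Ucal$ be such that $\Hom(E,-)$ preserves filtered colimits of objects of $\Vcal[1]$. Let $Z=\colim Z_\alpha$ be a filtered colimit of objects of $\Ucal$, and let $Z\to E$ be a map with cone in $\Ucal[1]$. Then some $Z_\alpha\to E$ has cone in $\Ucal[1]$.
\end{lem}
\begin{proof}
The cones $C_\alpha$ of $Z_\alpha\to E$ lie in $\Ucal$, and $\colim\pi_0C_\alpha=0$. So the composite $E\to C_\alpha\to\pi_0C_\alpha$ vanishes for some $\alpha$. It induces an epimorphism on $\pi_0$, whence $\pi_0C_\alpha=0$.
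\end{proof}

\begin{lem}\label{L:approx}
Let $A$ be a pseudo-compact commutative algebra in $\Tcal$, and let $(\Ucal',\Vcal')$ be a compactly generated t-structure with stable part $\Lcal$. If $X\in\Lcal$ underlies a compact object of $\Ccal_A$, then there are $P\in\Lcal\cap\Ccal^c$ and a map $P\to X$ with cone in $\Ucal'[1]$.
\end{lem}
\begin{proof}
Let $\Acal$ consist of the objects $E\in\bigcup_n\Ucal'[-n]$ such that, for each $m$, the functor $\Hom(E,-)$ preserves filtered colimits of objects of $\Vcal'[m]$. This is a thick subcategory, and it contains $\Lcal\cap\Ccal^c$ by \ref{A:stable}.

Let $P\in\Lcal\cap\Ccal^c$, say $P\in\Ucal'[-n]$. Given $m$, choose $T\to A$ with $T$ compact and cone in $\Tcal_{\geq m+n+1}$. Then $\Hom(A\otimes P,-)\cong\Hom(T\otimes P,-)$ on $\Vcal'[m]$, and $T\otimes P$ is compact. Thus $A\otimes P\in\Acal$. The modules $A\otimes P$ are compact generators of $\Lcal_A$, so every compact object of $\Lcal_A$ is in the thick subcategory they generate. Therefore $X\in\Acal$.

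Suppose that $P\in\Lcal\cap\Ccal^c$ and that $P\to X$ has cone $E\in\Ucal'[j]$. For $j\ll0$ we can take $P=0$. The object $E$ lies in $\Acal$, and by \ref{A:aisles} it is a filtered colimit of compact objects of $\Ucal'[j]$. Lemma~\ref{L:fg} gives a compact $P'\in\Ucal'[j]$ and a map $P'\to E$ with cone $E'\in\Ucal'[j+1]$. The fibre of $P'\to E\to P[1]$ lies in $\Lcal\cap\Ccal^c$ and maps to $X$ with cone $E'$. We conclude by induction on $j$.
\end{proof}

\begin{cor}\label{C:good}
Let $A$ be a pseudo-compact commutative algebra, and assume that $\Loc(\Ucal)$ is compactly generated. Then every compact object of $\Ccal_A$ in $\Ucal_A$ belongs to $(\Ucal^c)_A$. Hence, if $\Ucal_A$ is compactly generated, then $A$ is good for $(\Ucal,\Ucal^c)$.
\end{cor}
\begin{proof}
We have $\Loc(\Ucal^c)=\Loc(\Ucal)$ by \ref{A:stable}. If $X\in\Ucal$ underlies a compact module, Lemma~\ref{L:approx} yields a triangle $E[-1]\to P\to X$ with $P$ compact and $E[-1]\in\Ucal^c$. Then $P\in\Ucal$, so $P\in\Ucal^c$, and thus $X\in\Ucal^c$.
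\end{proof}

\emph{For the rest of this section, $\Tcal=\Der(R)$ for a connective commutative ring spectrum $R$, and $S=\pi_0R$.} The following reduction to $S$ needs no finiteness assumption on $R$.

\begin{lem}\label{L:pi0}
If $\Loc(\Ucal)$ and $\Ucal_S$ are compactly generated, then so is $\Ucal$.
\end{lem}
\begin{proof}
Let $\Kcal$ be the essentially small $\infty$-category of pseudo-compact commutative $R$-algebras $R'$ with $\pi_0R\to\pi_0R'$ bijective. Pseudo-compact modules are closed under tensor products and geometric realizations \cite[7.2.4.11]{HA}. By the bar construction, $\Kcal$ is closed under pushouts. It contains $R$, so it is filtered. For $n\geq1$, the free commutative algebra on $R[n]$ has finitely many cells in each dimension and belongs to $\Kcal$. Hence any element of $\pi_nR'$ can be killed by a pushout within $\Kcal$, and so $\colim_{R'\in\Kcal}R'\simeq S$.

Let $C\in\Ucal_S$ be compact. By \ref{A:lift}, there are $R'\in\Kcal$ and a compact $C'\in\Loc(\Ucal_{R'})$ with $S\otimes_{R'}C'\simeq C\oplus C[1]$. We have $C'\in\Ucal_{R'}[-n]$ for some $n$. If $n>0$, the triangle
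$$\tau_{\geq1}R'\otimes_{R'}C'\to C'\to S\otimes_{R'}C'$$
shows that $C'\in\Ucal_{R'}[-n+1]$. Thus $C'\in\Ucal_{R'}$. Corollary~\ref{C:good} gives $C'\in(\Ucal^c)_{R'}$, and then $C\in(\Ucal^c)_S$. So $S=\one^\heartsuit$ is good for $(\Ucal,\Ucal^c)$, and Lemma~\ref{L:post} applies.
\end{proof}

\begin{lem}\label{L:domain}
Let $R$ be an ordinary domain with fraction field $F$, and assume that $R/rR$ is good for $(\Ucal,\Ucal')$ for all $r\neq0$. Then for each $Y\in\Vcal'$, the fibre of $Y\to F\otimes Y$ lies in $\Vcal$. If $F$ is good as well, then $\Ucal\subseteq\Ucal'$.
\end{lem}
\begin{proof}
The fibre is the filtered colimit of the objects $(r^{-1}R/R)[-1]\otimes Y\simeq[R/rR,Y]$, which lie in $\Vcal$. Also $F\otimes Y\in\Vcal'$, as it is a filtered colimit of copies of $Y$. If $F$ is good, then $\Vcal'_F\subseteq\Vcal_F$. So $F\otimes Y\in\Vcal$, and therefore $Y\in\Vcal$.
\end{proof}

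\begin{cor}\label{C:compare}
Let $S$ be noetherian. Then $\Ucal\subseteq\Ucal'$ if and only if $\Loc(\Ucal)\subseteq\Loc(\Ucal')$ and $\Ucal_{\kappa(\pp)}\subseteq\Ucal'_{\kappa(\pp)}$ for all $\pp\in\Spec S$.
\end{cor}
\begin{proof}
The conditions are clearly necessary. Assume that they hold. By Lemma~\ref{L:post}, it suffices to show that $S$ is good. Otherwise, take an ideal $J$ maximal such that $S/J$ is not good. As $S/J$ is an iterated extension of modules $S/\pp$ with $\pp\supseteq J$ prime, $J$ is prime. Lemma~\ref{L:domain}, applied over $S/J$, gives $\Ucal_{S/J}\subseteq\Ucal'_{S/J}$, a contradiction.
\end{proof}

We now extend compact objects from the generic point without leaving the aisle.

\begin{lem}\label{L:glue}
Let $R$ be an ordinary domain with fraction field $F$. If $\Loc(\Ucal)$, $\Ucal_F$, and all $\Ucal_{R/rR}$ with $r\neq0$ are compactly generated, then so is $\Ucal$.
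\end{lem}
\begin{proof}
Let $\Ncal=\{X\in\Ccal\mid F\otimes X=0\}$, and let $(\Ucal^t,\Vcal^t)$ be generated by $\Ucal\cap\Ncal\cap\Ccal^c$. We first show that
\begin{equation}\label{torsion}\tag{$**$}
\Ucal\cap\Ncal=\Ucal^t.
\end{equation}
For $r\neq0$, the module $R/rR$ is good for $(\Ucal^c,\Ucal^t)$ by definition, and for $(\Ucal,\Ucal^c)$ by Corollary~\ref{C:good}. Using Lemma~\ref{L:domain} twice, we get $\Vcal^t\cap\Ncal\subseteq\Vcal^c\cap\Ncal\subseteq\Vcal$. For $X\in\Ucal\cap\Ncal$, the $\Vcal^t$-truncation of $X$ lies in $\Ucal\cap\Vcal^t\cap\Ncal\subseteq\Ucal\cap\Vcal=0$. This proves \eqref{torsion}.

Let $C\in\Ucal_F$ be compact. By \ref{A:lift}, $C\oplus C[1]\simeq F\otimes P$ for a compact $P\in\Loc(\Ucal)$, say $P\in\Ucal[-m]$ with $m\geq0$. Put $Y=\tau_{<0}P$. Then $F\otimes Y\in\Ucal\cap\Vcal=0$, so $Y\in\Ucal^t[-m]$ by \eqref{torsion}. By \ref{A:aisles}, the truncation map factors as
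$$P\to D\to Y$$
with $D\in\Ncal\cap\Ccal^c$, in such a way that the cone $E$ of $P\to D$ lies in $\Ucal[-m]$.

Suppose that we have such a factorization with $E\in\Ucal[-j]$ for some $j\geq0$. Let $Z\in\Ncal$ be the fibre of $D\to Y$. The octahedral axiom gives a triangle $\tau_{\geq0}P\to Z\to E$, whose second map is the composite $Z\to D\to E$. Thus $Z\in\Ucal[-j]\cap\Ncal=\Ucal^t[-j]$, and $Z\to E$ has cone in $\Ucal[1]\subseteq\Ucal[-j+1]$. By \ref{A:aisles} and Lemma~\ref{L:fg}, there is a map $D'\to Z$ with $D'\in\Ncal\cap\Ccal^c$ such that $D'\to E$ has cone $E'\in\Ucal[-j+1]$. The map $D\to Y$ factors through the cone $D''$ of $D'\to D$, and $P\to D''$ has cone $E'$. So we can replace $j$ by $j-1$.

After finitely many steps, $E\in\Ucal[1]$. Then $E[-1]$ is a compact object of $\Ucal$ with $F\otimes E[-1]\simeq C\oplus C[1]$. Hence $F$ is good for $(\Ucal,\Ucal^c)$, and Lemma~\ref{L:domain} gives $\Ucal\subseteq\Ucal^c$.
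\end{proof}

For a finitely generated ideal $J=(x_1,\dots,x_s)$ of $S$, let $\Kos(J)=R/x_1\otimes\dots\otimes R/x_s$, where $R/x$ is the cone of $x\colon R\to R$. The choice of generators will not matter.

\begin{lem}\label{L:artin}
Let $R$ be an ordinary noetherian ring and $\Lcal\subseteq\Ccal$ a smashing subcategory. If $\Lcal_\Lambda$ is compactly generated for all $\Lambda=R_\pp/\pp^nR_\pp$, then so is $\Lcal$.
\end{lem}
\begin{proof}
Pass to the quotient of $\Ccal$ by $\Loc(\Lcal\cap\Ccal^c)$. The quotient functor preserves compact objects, also on $\Lambda$-modules, so the image of $\Lcal$ satisfies the same hypothesis. If $C$ is compact in the quotient, then $C\oplus C[1]$ lifts to $\Ccal^c$ \cite[Theorem 2.1]{N2}. So the image of $\Lcal$ contains no non-zero compact object. We may therefore assume $\Lcal\cap\Ccal^c=0$, and must show that $\Lcal=0$.

If not, take an ideal $\pp$ maximal with $R/\pp\otimes\Lcal\neq0$. It is prime, as in Corollary~\ref{C:compare}. Put $K=\Kos(\pp)$. Since $R/\pp$ is a retract of $R/\pp\otimes K$, we have $K\otimes\Lcal\neq0$. For $r\notin\pp$, the complex $R/r\otimes K$ is an iterated extension of shifts of modules $R/\qq$ with $\qq\supsetneq\pp$. Hence $r$ acts invertibly on every object of $\thick(K\otimes\Lcal)$.

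The complex $K_\pp$ has homology of finite length over $R_\pp$, so it is quasi-isomorphic to a bounded complex $M$ of modules of finite length. This is a complex over some $\Lambda=R_\pp/\pp^nR_\pp$. The functor $M\otimes_\Lambda-\colon\Ccal_\Lambda\to\Ccal$ preserves colimits and sends $\Lambda\otimes X$ to $K_\pp\otimes X$. So it maps $\Lcal_\Lambda$ into $\Lcal$, is non-zero on $\Lcal_\Lambda$, and maps compact objects into $\thick(K_\pp\otimes\Ccal^c)$. As $\Lcal_\Lambda$ is compactly generated, \ref{A:lift} provides $P\in\thick(K\otimes\Ccal^c)$ with $0\neq P_\pp\in\Lcal$.

Consider the triangle $\Gamma P\to P\to\lambda P$ with $\Gamma P\in\Lcal$ and $\lambda P\in\Lcal^\perp$. We have $\Gamma P\in\thick(K\otimes\Lcal)$, so $\Gamma P\simeq\Gamma P_\pp\simeq P_\pp\neq0$ and $(\lambda P)_\pp=0$. Since $P$ is compact, some $r\notin\pp$ annihilates $P\to\lambda P$, and hence the identity of $\lambda P$. But $r$ is invertible on $\Gamma P$, so the triangle splits. Then $\Gamma P$ is a non-zero compact object of $\Lcal$, a contradiction.
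\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The first assertion follows from Corollary~\ref{C:compare}. Condition (i) implies (ii) and (iii) by \ref{A:base}, and (iii) implies (ii) by Lemma~\ref{L:artin}.

Assume (ii). By Lemma~\ref{L:pi0}, it suffices to show that $\Ucal_S$ is compactly generated. Otherwise, take an ideal $J$ maximal such that $\Ucal_{S/J}$ is not. Condition (ii) is inherited by $\Ucal_{S/J}$, so we may assume that $R=S$ and $J=0$. By Corollary~\ref{C:good}, all proper quotient rings of $R$ are good for $(\Ucal,\Ucal^c)$. If $R$ is not a domain, it is an iterated extension of such quotients, and so it is good. If $R$ is a domain, Lemma~\ref{L:glue} applies. Either way $\Ucal$ is compactly generated, a contradiction.
\end{proof}

\begin{cor}\label{C:quiver}
Let $R$ be a commutative noetherian ring and $Q$ a finite quiver. Then every homotopically smashing t-structure in $\Der(RQ)$ is compactly generated.
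\end{cor}
\begin{proof}
For artinian $R$, this is \cite[Theorem B]{HS}. Since $\Der(RQ)_\Lambda\simeq\Der(\Lambda Q)$, condition (iii) of Theorem~\ref{T2} always holds.
\end{proof}

\section{Homotopically smashing t-structures over connective ring spectra}\label{S:rings}

To prove Theorem~\ref{T1}, we have to construct t-structures whose stable part is not compactly generated. The next lemma does this over any base $\Tcal$.

\begin{lem}\label{L:restrict}
Let $(\Ucal,\Vcal)$ have stable part $\Lcal'$, and let $\Lcal\subseteq\Lcal'$ be a smashing subcategory with $\one^\heartsuit\otimes\Lcal'\subseteq\Lcal$. Then $\Ucal\cap\Lcal$ is a homotopically smashing aisle with stable part $\Lcal$.
\end{lem}
\begin{proof}
By \eqref{retract}, the heart of $(\Ucal,\Vcal)$ is contained in $\Lcal$. Any $Y\in\Vcal\cap\Lcal'$ is the colimit of the bounded objects $\tau_{\geq-n}Y$ by \ref{A:stable}, so $Y\in\Lcal$. It follows that the truncation functors preserve $\Lcal$.

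Let $\Gamma$ be the coreflection onto $\Lcal$. For $X\in\Ccal$, the cone of $\tau_{\geq0}\Gamma X\to X$ is an extension of objects of $\Vcal$ and $\Lcal^\perp$, so it is right orthogonal to $\Ucal\cap\Lcal$. Thus $\Ucal\cap\Lcal$ is an aisle with truncation functor $\tau_{\geq0}\Gamma$. This functor preserves filtered colimits, and the coaisle is its kernel. Finally, each $X\in\Lcal$ is the colimit of the objects $\tau_{\geq-n}X\in(\Ucal\cap\Lcal)[-n]$.
\end{proof}

\emph{For the rest of this section, $\Tcal=\Ccal=\Der(R)$ and $S=\pi_0R$ is noetherian.} A \EMP{perversity} is an order-reversing function $f\colon\Spec S\to\Z\cup\{\pm\infty\}$. We put
$$\Der_{\geq f}(R)=\{X\in\Der(R)\mid(\pi_nX)_\pp=0\text{ whenever }n<f(\pp)\}.$$
If $f$ is $-\infty$ on a specialization closed set $W$ and $+\infty$ elsewhere, we write $\Der_W(R)$ for this subcategory.

For an aisle $\Ucal$, put $f_\Ucal(\pp)=\inf\{n\mid\kappa(\pp)[n]\in\Ucal\}$. As complexes of vector spaces split, the fibre $\Ucal_{\kappa(\pp)}$ is generated by the objects $\kappa(\pp)[n]$ with $n\geq f_\Ucal(\pp)$. In particular, it is compactly generated. For a smashing subcategory $\Lcal$, put $\supp\Lcal=\{\pp\mid\kappa(\pp)\in\Lcal\}$. In this notation, the known result for the ordinary ring $S$ reads as follows.

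\begin{thm}\label{T:HN}\emph{(\cite[Theorem 1.1]{HN}, \cite[Theorem 3.11]{AJS})}
Every homotopically smashing aisle in $\Der(S)$ equals $\Der_{\geq f}(S)$ for a perversity $f$.
\end{thm}

Applying this to $\Ucal_S$, we see that $f_\Ucal$ is a perversity. Applying it to $\Lcal_S$, we see that $W=\supp\Lcal$ is specialization closed and that $\Lcal_S=\Der_W(S)$.

\begin{lem}\label{L:koszul}
For a perversity $f$, the subcategory $\Der_{\geq f}(R)$ is the aisle generated by the compact objects $\Kos(\pp)[n]$ with $n\geq f(\pp)$. Its stable part is $\Der_W(R)$, where $W=\{\pp\mid f(\pp)<\infty\}$.
\end{lem}
\begin{proof}
Let $(\Ucal,\Vcal)$ be generated by these objects. We have $\Kos(\pp)_\qq=0$ unless $\pp\subseteq\qq$, so $\Ucal\subseteq\Der_{\geq f}(R)$. It remains to show that any $Y\in\Der_{\geq f}(R)\cap\Vcal$ is zero.

If not, take a prime $\pp=(x_1,\dots,x_s)$ minimal with $Y_\pp\neq0$. Then $\pi_*Y_\pp$ is $\pp$-power torsion, and so
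$$Y_\pp\simeq\colim_k\,[R/x_1^k\otimes\dots\otimes R/x_s^k,\,Y_\pp].$$
The flat module $R_\pp$ is a filtered colimit of finite free modules, so $Y_\pp\in\Vcal$. Each $R/x_1^k\otimes\dots\otimes R/x_s^k$ is an iterated extension of copies of $\Kos(\pp)$. Hence $\pi_nY_\pp=0$ for $n\geq f(\pp)$. The same holds for $n<f(\pp)$ by assumption, a contradiction.

For the last claim, apply the first one to $\Der_W(R)$.
\end{proof}

\begin{lem}\label{L:supp}
Let $\Lcal$ be a smashing subcategory and $W=\supp\Lcal$. Then
$$S\otimes\Der_W(R)\subseteq\Lcal\subseteq\Der_W(R).$$
\end{lem}
\begin{proof}
The first inclusion follows from $\Lcal_S=\Der_W(S)$. Let $\pp\notin W$. The same equality shows that all $S_\pp$-modules lie in $\Lcal^\perp$, and so does $R_\pp\simeq\lim_n\tau_{<n}R_\pp$. Since $\Lcal^\perp$ is localizing, $X_\pp\in\Lcal\cap\Lcal^\perp=0$ for all $X\in\Lcal$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
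Send $\Ucal$ to $(\Loc(\Ucal),f_\Ucal)$. We have seen that $f_\Ucal$ is a perversity. Since $\Loc(\Ucal)_{\kappa(\pp)}=\Loc(\Ucal_{\kappa(\pp)})$, we have $f_\Ucal(\pp)<\infty$ exactly when $\kappa(\pp)\in\Loc(\Ucal)$. Theorem~\ref{T2} shows that the assignment is injective, and that $\Ucal$ is compactly generated if and only if $\Loc(\Ucal)$ is.

Conversely, let $(\Lcal,f)$ be given. By Lemmas~\ref{L:koszul} and \ref{L:supp}, Lemma~\ref{L:restrict} applies to $\Der_{\geq f}(R)$ and $\Lcal$. So $\Ucal=\Der_{\geq f}(R)\cap\Lcal$ is a homotopically smashing aisle with stable part $\Lcal$, and clearly $f_\Ucal=f$.
\end{proof}

We record some consequences. A t-structure is \EMP{non-degenerate} if $\bigcap_n\Ucal[n]=0=\bigcap_n\Vcal[n]$. A cosilting object is \EMP{of cofinite type} if its t-structure is compactly generated.

\begin{cor}\label{C:cosilting}
The non-degenerate homotopically smashing aisles in $\Der(R)$ are the $\Der_{\geq f}(R)$ with $f$ a $\Z$-valued perversity. They are all compactly generated. In particular, every pure-injective cosilting object of $\Der(R)$ is of cofinite type.
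\end{cor}
\begin{proof}
The condition $\bigcap_n\Vcal[n]=0$ means that $\Lcal=\Der(R)$, and then $f<\infty$ everywhere. The condition $\bigcap_n\Ucal[n]=0$ means that $f>-\infty$ everywhere. The t-structure of a pure-injective cosilting object is non-degenerate and homotopically smashing \cite[Theorem 4.6]{La}.
\end{proof}

\begin{cor}
Every homotopically smashing t-structure in $\Der(R)$ is compactly generated if and only if every smashing subcategory is. This is the case if $\pi_nR=0$ for $n\gg0$, and for $R=ku$.
\end{cor}
\begin{proof}
The equivalence is immediate from Theorem~\ref{T1}. If $R$ is bounded, it is an iterated extension of shifts of $S$-modules. Then \eqref{retract} and Lemma~\ref{L:supp} give $\Lcal=\Der_W(R)$, which is compactly generated. The stable conjecture for $ku$ holds by \cite{DS}, as $\pi_*ku$ is even, noetherian and regular.
\end{proof}

\begin{example}\label{E:Sp}
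Let $R=\Sph$. Together with the thick subcategory theorem \cite{HoS}, Theorem~\ref{T1} lists all compactly generated t-structures on spectra. Reading a shift by $-\infty$ as ``all shifts'', each of them is generated either
\begin{enumerate}
\item[(a)] by $\Sph[n_0]$ and the spectra $\Sph/p[n_p]$ for all primes $p$, where $n_p\leq n_0<\infty$, or
\item[(b)] by spectra $X_p[n_p]$ for $p$ in a set of primes, where $n_p<\infty$ and $X_p$ is a finite $p$-local spectrum of type $h_p\geq1$ with bottom cell in degree $0$.
\end{enumerate}
The numbers $n_p$ and $h_p$ are complete invariants.

On the other hand, for $h\geq2$ the $p$-local $E(h)$-acyclic spectra form a smashing subcategory \cite[Theorem 7.5.6]{Ra} which is not compactly generated \cite{BHLS}. Its connective objects form a non-stable homotopically smashing aisle. This aisle is not compactly generated, although all its fibres are. So the condition on $\Loc(\Ucal)$ in Theorem~\ref{T2}(ii) cannot be omitted.
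\end{example}

\section{Homotopically smashing t-structures in equivariant categories}\label{S:equiv}

We return to a general base $\Tcal$ acting on $\Ccal$, and assume that $\one^\heartsuit$ is a noetherian object of the heart of $\Tcal$. A \EMP{cover} is a pseudo-compact commutative algebra $A$ such that $\Hom(A,B)\neq0$ for every non-zero quotient $B$ of $\one^\heartsuit$.

\begin{thm}\label{T:cover}
Let $A$ be a cover.
\begin{enumerate}
\item[(i)] $\Ucal\subseteq\Ucal'$ if and only if $\Loc(\Ucal)\subseteq\Loc(\Ucal')$ and $\Ucal_A\subseteq\Ucal'_A$.
\item[(ii)] $\Ucal$ is compactly generated if and only if $\Loc(\Ucal)$ and $\Ucal_A$ are.
\item[(iii)] Let $\Lcal\subseteq\Ccal$ be a compactly generated smashing subcategory, and let $\Wcal\subseteq\Ccal_A$ be a compactly generated aisle with $\Loc(\Wcal)=\Lcal_A$. Assume that the free module $A\otimes X$ lies in $\Wcal$ whenever $X$ underlies an object of $\Wcal$. Then there is a compactly generated aisle $\Ucal$ with $\Loc(\Ucal)=\Lcal$ and $\Ucal_A=\Wcal$.
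\end{enumerate}
\end{thm}
\begin{proof}
(i) Assume the two inclusions, so that $A$ is good. By Lemma~\ref{L:post}, it suffices to show that $\one^\heartsuit$ is good. Otherwise, choose a subobject $J$ maximal such that $B=\one^\heartsuit/J$ is not good. The aisle $\Zcal=\aisle(A\otimes\Gcal)$ of $\Tcal$, which need not be homotopically smashing, consists of good objects and is closed under tensoring with $\Tcal_{\geq0}$. Take the triangle $C\to B\to I$ with $C\in\Zcal$ and $\Hom(\Zcal,I)=0$. Then $I\in\Tcal_{\geq0}$. A non-zero map $A\to B$ factors through $C$, so $\pi_0I$ is a proper quotient of $B$ and is therefore good.

As $B$ is a quotient of the unit of the heart, the unit induces an isomorphism $B\cong\pi_0(B\otimes B)$. This gives a left unital multiplication $B\otimes B\to B$. The maps $B\to I$ and $B\otimes B\to I\otimes I$ have fibres in $\Zcal$, so they induce bijections on $\Hom(-,I)$. Hence $I$ inherits a left unital multiplication. Applying $\pi_n$ to $\tau_{\geq n}I\to I\otimes\tau_{\geq n}I\to I$, we find that the identity of $\pi_nI$ factors as
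$$\pi_nI\to\pi_0I\otimes\pi_nI\to\pi_0(\pi_0I\otimes\pi_nI)\to\pi_nI.$$
So each $\pi_nI$ is good, and $I$ is good by Lemma~\ref{L:post}. Then $B$ is good, a contradiction.

(ii) Necessity is clear. For sufficiency, use Corollary~\ref{C:good} and apply (i) to $\Ucal'=\Ucal^c$.

(iii) For each $P\in\Lcal\cap\Ccal^c$, use \ref{A:stable} to choose $n_P$ with $A\otimes P[n_P]\in\Wcal$. Let $\Ucal'$ be generated by the sets $\Gcal\otimes P[n_P]$. Let $\Ucal$ be generated by $\Ucal'$ and the sets $\Gcal\otimes X$, where $X$ underlies a compact object of $\Wcal$. By Lemma~\ref{L:approx}, each such $X$ can be replaced by an object of $\Lcal\cap\Ccal^c$ without changing $\Ucal$. So $\Ucal$ is compactly generated with stable part $\Lcal$. By construction $\Wcal\subseteq\Ucal_A$. Conversely, the free modules on the generators of $\Ucal$ lie in $\Wcal$, so $\Ucal_A\subseteq\Wcal$.
\end{proof}

Now let $G$ be a finite group. We make $\Sp_G$ a base by letting $\Gcal$ consist of the suspension spectra of finite $G$-sets. The heart is the category of Mackey functors, and $\one^\heartsuit$ is the Burnside Mackey functor, which is noetherian. Let $\mathcal P_H$ be the family of proper subgroups of $H$, and put
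$$A=\prod_{(H)}\operatorname{Coind}_H^G\widetilde E\mathcal P_H\simeq\bigoplus_{(H)}G_+\wedge_H\widetilde E\mathcal P_H.$$
By \cite[Theorems 5.32 and 6.11]{MNN}, the category of $A$-modules is $\prod_{(H)}\Sp$, and the free module functor is $(\Phi^H)_{(H)}$.

\begin{lem}\label{L:Gcover}
The algebra $A$ is a cover, and $\one\in\aisle(A)$. In particular, an object $X$ lies in an aisle $\Ucal$ if and only if $A\otimes X$ does.
\end{lem}
\begin{proof}
The triangles $G_+\wedge_H(E\mathcal P_H)_+\to G/H_+\to G_+\wedge_H\widetilde E\mathcal P_H$ show, by induction on $H$, that $G/H_+\in\aisle(A)$. Hence $\one\in\aisle(A)$. This gives the last claim, and also $\Hom(A,B)\neq0$ for each non-zero quotient $B$ of $\one^\heartsuit$.

Let $\rho$ be the reduced regular representation of $H$, so that $\widetilde E\mathcal P_H=S^{\infty\rho}$. The cone of $S^{n\rho}\to S^{\infty\rho}$ is built from positive shifts of the objects $H/K_+\wedge S^{n\rho}$ with $K\subsetneq H$. These are $n$-connective because $\rho^K\neq0$. Thus $A$ is pseudo-compact.
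\end{proof}

For a smashing tensor ideal $\Lcal$ of $\Sp_G$, we have $\Lcal_A=\prod_{(H)}\Lcal^H$ with $\Lcal^H=\Loc(\Phi^H\Lcal)$. Put $W_H=\supp\Lcal^H\subseteq\Spec\Z$.

\begin{lem}\label{L:envelope}
There is a compactly generated smashing tensor ideal $\Lcal'$ with $(\Lcal')^H=\Der_{W_H}(\Sph)$ for all $H$. It satisfies $\one^\heartsuit\otimes\Lcal'\subseteq\Lcal\subseteq\Lcal'$.
\end{lem}
\begin{proof}
We first claim that if $K\trianglelefteq H$ has prime index $q$ and $(q)\notin W_K$, then $(q)\notin W_H$. Recall from \cite[Theorem 3.5]{BF} that smashing ideals correspond to tensor idempotents $e\to\one$, the right orthogonal being the kernel of $e\otimes-$. Let $e$ correspond to $\Lcal$, so that $\Phi^He$ corresponds to $\Lcal^H$. View $e'=\Phi^Ke$ as an idempotent of $\Sp_{H/K}$. By assumption, $e'$ annihilates the spectrum coinduced from $\FF_q$. The kernel of $e'\otimes-$ is closed under limits, so $e'$ also annihilates the Borel spectrum $F(E(H/K)_+,\FF_q)$. Taking geometric fixed points, we get $\Phi^He\otimes\FF_q^{tC_q}=0$. The Tate spectrum is a non-zero sum of shifts of $\FF_q$, and the claim follows.

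For $K\leq H$, let $\varphi_K\colon\Omega(H)\to\Z$ be the mark homomorphism of the Burnside ring $\Omega(H)=\pi_0^H\one$. It is the map induced by $\Phi^K$. For $\pp\in W_H$, let $P_{H,\pp}\in\Sp_H$ be the Koszul object on a finite set of generators of $\varphi_H^{-1}(\pp)$. Then $\Phi^HP_{H,\pp}$ is a Koszul object for $\pp$, and $(\Phi^KP_{H,\pp})_\qq=0$ unless $\varphi_H^{-1}(\pp)\subseteq\varphi_K^{-1}(\qq)$. By Dress's description of $\Spec\Omega(H)$ \cite{Dr}, this inclusion forces $\pp\subseteq\qq$, and moreover either $K=H$, or $\qq=(q)\neq0$ and $K\supseteq O^q(H)$. In the latter case, $K$ is joined to $H$ by a chain of subgroups, each normal of index $q$ in the next. By the claim, $\qq\in W_K$ in both cases.

Let $\Lcal'$ be the localizing ideal generated by the compact objects $G_+\wedge_HP_{H,\pp}$. The formula
$$\Phi^K(G_+\wedge_HX)\simeq\bigoplus_{gH\in(G/H)^K}\Phi^{g^{-1}Kg}X$$
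and Lemma~\ref{L:koszul} give $(\Lcal')^K=\Der_{W_K}(\Sph)$.

By Lemma~\ref{L:Gcover}, the two inclusions can be checked after applying each $\Phi^K$. There they follow from Lemma~\ref{L:supp}, because $\one^\heartsuit$ is a retract of $\Z\otimes\one^\heartsuit$ by \eqref{retract} for the base $\Sp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Send $\Ucal$ to $\Loc(\Ucal)$ together with the perversities $f_H$ of the components of $\Ucal_A$. Theorems~\ref{T1} and \ref{T:cover}(i),(ii) show that this assignment is injective, and that $\Ucal$ is compactly generated if and only if $\Loc(\Ucal)$ is. Lemma~\ref{L:Gcover} gives the stated formula for $\Ucal$.

Conversely, let $(\Lcal,(f_H))$ be given, and take $\Lcal'$ from Lemma~\ref{L:envelope}. The aisle $\Wcal=\prod_{(H)}\Der_{\geq f_H}(\Sph)$ is compactly generated, with stable part $\Lcal'_A$. If $X$ underlies the $A$-module $(X_H)_{(H)}$, then $\Phi^HX$ is a finite sum of copies of $X_H$. So Theorem~\ref{T:cover}(iii) yields an aisle $\Ucal'$ with $\Loc(\Ucal')=\Lcal'$ and $\Ucal'_A=\Wcal$. By Lemma~\ref{L:restrict}, $\Ucal=\Ucal'\cap\Lcal$ is a homotopically smashing aisle with stable part $\Lcal$. Since $\Ucal_A=\Wcal\cap\Lcal_A$, its perversities are the $f_H$.
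\end{proof}

For example, $\Lcal=\Sp_G$ and $f_H=\lceil n/|H|\rceil$ give the regular slice filtration \cite{HY}. We conclude with two more families of categories.

\begin{cor}
Let $E$ be a connective commutative algebra in $\Sp_G$ such that all the rings $\pi_0\Phi^HE$ are noetherian. A homotopically smashing tensor t-structure on $E$-modules is compactly generated if and only if its stable part is.
\end{cor}
\begin{proof}
If $\Ccal$ is the category of $E$-modules, then $\Ccal_A\simeq\prod_{(H)}\Der(\Phi^HE)$. Apply Theorems~\ref{T:cover}(ii) and \ref{T1}.
\end{proof}

\begin{cor}
Let $k$ be a field. Every homotopically smashing t-structure in $\mathbf K(\operatorname{Inj}kG)$ whose aisle is closed under tensoring with finite dimensional modules is compactly generated.
\end{cor}
\begin{proof}
Take $\Tcal=\Ccal=\operatorname{Ind}\Der^b(\operatorname{mod}kG)$ and $\Gcal=\operatorname{mod}kG$, so that $\one^\heartsuit=k$ is simple. The algebra $A=k^G$ is compact and maps onto $k$, so it is a cover. We have $\Ccal_A\simeq\Der(k)$, where every t-structure is compactly generated. The category $\Tcal$ is stratified with noetherian spectrum \cite{BIK}, so its smashing ideals are compactly generated \cite[Theorem 9.11]{BHS}. Now apply Theorem~\ref{T:cover}(ii).
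\end{proof}

\appendix
\section{Homotopically smashing t-structures in stable $\infty$-categories}

We keep the notation and the standing assumptions from the beginning of Section~\ref{S:fibres}.

\begin{para}\label{A:aisles}{\bf Aisles.}
For a set $\Scal$ of objects, let $\aisle(\Scal)$ be its closure under colimits and extensions. This is an aisle \cite[1.4.4.11]{HA}, and it is homotopically smashing if $\Scal\subseteq\Ccal^c$. Every filtered $\infty$-category admits a cofinal map from a directed poset. So a t-structure is homotopically smashing in the derivator of $\Ccal$ if and only if $\Vcal$ is closed under filtered colimits. In that case the truncation functors preserve filtered colimits, and $\Ucal$ is generated by the set $\tau_{\geq0}\Ccal^c$.

If $\Ucal$ is compactly generated, then each of its objects is a filtered colimit of objects of $\Ucal\cap\Ccal^c$. Indeed, $\operatorname{Ind}(\Ucal\cap\Ccal^c)\subseteq\Ccal$ is closed under colimits, so we only need closure under extensions. Let $X\to Y\to Z$ be a triangle with outer terms in this subcategory. Pulling back, we reduce to the case where $Z$ is compact. Write $X=\colim X_\alpha$ with $X_\alpha\in\Ucal\cap\Ccal^c$. Then $Z\to X[1]$ factors through some $X_\alpha[1]$, and $Y$ is the filtered colimit of the fibres of $Z\to X_\beta[1]$ for $\beta\geq\alpha$.
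\end{para}

\begin{para}\label{A:stable}{\bf The stable part.}
A \EMP{smashing subcategory} is a homotopically smashing aisle $\Lcal$ with $\Lcal[-1]\subseteq\Lcal$. We write $\Lcal^\perp$ for its coaisle. Both are closed under the action of $\Tcal$, since $\Tcal$ is generated by dualizable objects of $\Tcal_{\geq0}$.

For a t-structure $(\Ucal,\Vcal)$, we have $\Loc(\Ucal)^\perp=\bigcap_n\Vcal[-n]$. In the triangle
$$\colim_n\tau_{\geq-n}X\to X\to\colim_n\tau_{<-n}X,$$
the first term lies in $\Loc(\Ucal)$ and the last one in $\bigcap_n\Vcal[-n]$. Hence $\Loc(\Ucal)$ is smashing, and each $X\in\Loc(\Ucal)$ is the colimit of the $\tau_{\geq-n}X$. In particular, a compact object of $\Loc(\Ucal)$ lies in some $\Ucal[-n]$. So if $\Loc(\Ucal)$ is compactly generated, then $\Loc(\Ucal^c)=\Loc(\Ucal)$.
\end{para}

\begin{para}\label{A:base}{\bf Base change.}
Let $A\in\Tcal_{\geq0}$ be a commutative algebra. The category $\Ccal_A$ is compactly generated by $A\otimes\Ccal^c$. Let $\Ucal_A$ and $\Vcal_A$ be the preimages of $\Ucal$ and $\Vcal$ under the forgetful functor, which preserves colimits. By the bar resolution, $\Ucal_A$ is the aisle generated by $A\otimes\Ucal$. By adjunction, its coaisle is $\Vcal_A$. So $(\Ucal_A,\Vcal_A)$ is a homotopically smashing t-structure, it is compactly generated if $\Ucal$ is, and $\Loc(\Ucal_A)=\Loc(\Ucal)_A$. The construction is transitive in $A$.
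\end{para}

\begin{para}\label{A:lift}{\bf Lifting compact objects.}
If $C$ is a direct summand of an object $X$ of a triangulated subcategory, then $C\oplus C[1]$ belongs to that subcategory, being the cone of an idempotent of $X$. We use this observation from \cite{TT} in two situations.

Let $R'$ be a localization of an ordinary ring $R$, and let $\Scal\subseteq\Ccal^c$ be thick. Then $\Hom(R'\otimes P,R'\otimes P')=R'\otimes\Hom(P,P')$ for $P,P'\in\Scal$, so the objects $R'\otimes P$ form a triangulated subcategory. Hence for each $C\in\thick(R'\otimes\Scal)$ there is $P\in\Scal$ with $R'\otimes P\simeq C\oplus C[1]$. This applies to all compact objects of $\Loc(\Scal)_{R'}$, by \cite[Lemma 2.2]{N2}.

Similarly, let $A=\colim A_\alpha$ be a filtered colimit of connective commutative algebras, and let $\Lcal$ be a compactly generated smashing subcategory. Consider the objects $A\otimes_{A_\alpha}C'$ with $C'\in\Lcal_{A_\alpha}$ compact. Any map between two of them is defined over some $A_\beta$, so they form a triangulated subcategory. It contains compact generators of $\Lcal_A$. Hence it contains $C\oplus C[1]$ for every compact $C\in\Lcal_A$.
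\end{para}

Example~\ref{E:Sp} relies on the higher homotopy groups of the sphere, and we do not know a similar example over an ordinary ring. By Lemma~\ref{L:artin}, its existence comes down to the following.

\begin{quest}
Let $R$ be an artinian local ring with residue field $k$, and let $\Lcal$ be a smashing subcategory of a compactly generated $R$-linear stable $\infty$-category. If $\Lcal_k$ is compactly generated, must $\Lcal$ be compactly generated?
\end{quest}

\end{document}
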